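\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\renewcommand\Re{\textnormal{Re}}
\renewcommand\Im{\textnormal{Im}}

\title[Divisor convolutions and the Euclidean algorithm]{Additive convolutions of divisor functions and the true error term in Porter's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heilbronn and Porter found an asymptotic formula for the average number of steps in the Euclidean algorithm on fractions with a fixed denominator $n$. The best known error term, due to Bykovskii and Frolenkov, is $O(n^{-1/6-1/27+\epsilon})$. We improve this to $O(n^{-25/64+\epsilon})$, and to $O(n^{-1/2+\epsilon})$ under the Ramanujan--Petersson conjecture. Unconditionally, we show that the error is not $o(n^{-1/2})$ and that $1/2$ is its exact exponent in mean square.

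The upper bounds hold uniformly for all two-sided Gauss--Kuzmin statistics, and in this form they have a converse: the bound with exponent $1/2$ implies the Ramanujan--Petersson conjecture for every level one Maass form with nonzero central $L$-value. We also express the total number of steps exactly in terms of Ramanujan's additive convolution of divisor functions.
\end{abstract}

\maketitle

\section{Introduction}

Write $\sigma_a(n)=\sum_{d\mid n}d^a$. The additive convolution
\[
S_{a,b}(n):=\sum_{k=1}^{n-1}\sigma_a(k)\sigma_b(n-k),
\]
introduced by Ramanujan \cite{Ramanujan}, is a weighted count of the solutions in positive integers of
\begin{equation}\label{eq:det}
xx'+yy'=n.
\end{equation}
When $a$ and $b$ are odd integers, Deligne's theorem \cite{Deligne} gives an asymptotic formula for it with square root cancellation. Lemke Oliver, Shrestha, and Thorne \cite{LST} treated real exponents using the Weil bound for Kloosterman sums, and they asked whether an error term of Ramanujan--Deligne quality persists when holomorphic modular forms are no longer available.

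We take up this question for the best known counting problem attached to \eqref{eq:det}, where the weights are replaced by sharp inequalities. A rational number in $(0,1)$ has a unique expansion $m/n=[0;a_1,\dots,a_\ell]$ with $a_\ell\geq 2$, and $\ell=\ell(m/n)$ is the number of divisions that the Euclidean algorithm performs on $(n,m)$. Heilbronn \cite{Heilbronn} observed that the average of $\ell(m/n)$ is governed by the solutions of \eqref{eq:det} with $y<x$ and $y'<x'$. He found the leading term in
\begin{equation}\label{eq:porter}
\frac{1}{\varphi(n)}\sumstar_{m}\ell(m/n)=\frac{12\log 2}{\pi^2}\log n+C+R(n),
\end{equation}
where the star restricts the sum to $1\leq m<n$ with $(m,n)=1$. Porter \cite{Porter} proved in 1975 that $R(n)\ll n^{-1/6+\epsilon}$ for a suitable $C$; the number $C+1=1.46707\ldots$ is Porter's constant \cite{Knuth}. Ustinov \cite{Ustinov} replaced $n^\epsilon$ by a power of $\log n$. In 2017, Bykovskii and Frolenkov \cite{BF} used a uniform formula in the additive divisor problem to obtain $R(n)\ll n^{-1/6-1/27+\epsilon}$, which as far as we know is the best result to date.

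Throughout, $\theta\geq 0$ is any number such that the Hecke eigenvalues of all Maass cusp forms for $\SL_2(\ZZ)$ satisfy $|\lambda(n)|\leq\sigma_0(n)n^\theta$. Kim and Sarnak \cite{KS} showed that $\theta=7/64$ is admissible, and the Ramanujan--Petersson conjecture asserts that $\theta=0$ is.

\begin{theorem}\label{thm:porter}
For every $\epsilon>0$ we have
\[
R(n)\ll_\epsilon n^{-\frac12+\theta+\epsilon},
\]
so that in particular $R(n)\ll_\epsilon n^{-25/64+\epsilon}$. Moreover, unconditionally,
\[
\limsup_{n\to\infty}\sqrt{n}\,|R(n)|>0
\qquad\text{and}\qquad
\sum_{2\leq n\leq N}nR(n)^2=N^{1+o(1)}.
\]
\end{theorem}

Thus $|R(n)|\leq n^{-1/2+\epsilon}$ for all $n$ outside a set of density zero, and the exponent $1/2$ cannot be improved.

The upper bounds are special cases of a much finer statement. For $0\leq i\leq\ell$, put
\[
\alpha_i=[0;a_i,\dots,a_1],\qquad \beta_i=[0;a_{i+1},\dots,a_\ell],
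\]
with $\alpha_0=\beta_\ell=0$. Given intervals $I,J\subseteq(0,1]$, which may be open, closed, half-open, or degenerate, define
\[
\calN(n;I,J):=\sumstar_m\#\{1\leq i<\ell(m/n):\alpha_i\in I,\ \beta_i\in J\}.
\]
These two-sided Gauss--Kuzmin statistics record, for example, how often each block of partial quotients occurs. Let $\nu$ be the measure $(1+\alpha\beta)^{-2}\,d\alpha\,d\beta$.

\begin{theorem}\label{thm:gk}
There are uniformly bounded constants $C(I,J)$ such that
\[
\calN(n;I,J)=\varphi(n)\Big(\frac{12}{\pi^2}\,\nu(I\times J)\log n+C(I,J)\Big)+E(n;I,J),
\]
where, uniformly in $I$ and $J$,
\[
E(n;I,J)\ll_\epsilon n^{\frac12+\theta+\epsilon}
\qquad\text{and}\qquad
\sum_{n\leq N}E(n;I,J)^2\ll_\epsilon N^{2+\epsilon}.
\]
\end{theorem}

For one-sided statistics, Ustinov \cite{Ustinov} obtained an error of size $n^{5/6+\epsilon}$; see also \cite{BF}, and \cite{ABH,DS} for other approaches to the Gauss--Kuzmin law with a fixed denominator. Our next result shows that the appearance of $\theta$ in Theorem \ref{thm:gk} is not a defect of the method.

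\begin{theorem}\label{thm:converse}
Let $\vartheta\geq0$, and suppose that $\sup_{I,J}|E(n;I,J)|\ll_\epsilon n^{\frac12+\vartheta+\epsilon}$ for every $\epsilon>0$. Then every Hecke--Maass cusp form $u$ for $\SL_2(\ZZ)$ with $L(1/2,u)\neq0$ satisfies $|\lambda_u(n)|\leq\sigma_0(n)n^{\vartheta}$ for all $n$.
\end{theorem}

Finally, Heilbronn's problem is not just analogous to Ramanujan's. The two are related by an exact identity, which we have not found in the literature. We write $S=S_{0,0}$, and take arithmetic functions to vanish at non-integers.

\begin{theorem}\label{thm:identity}
For every $n\geq1$,
\[
\sum_{d\mid n}\sum_{m=1}^{d-1}\ell(m/d)=S(2n)+2S(n/2)-3S(n)-\frac32\sigma_1(n)+\frac{\sigma_0(n)-\sigma_0(n/2)}{2}.
\]
\end{theorem}

For an odd prime $p$ this says that $\sum_{m<p}\ell(m/p)=S(2p)-3S(p)-(3p+1)/2$; when $p=7$ it reads $13=108-84-11$. The identity is the source of our lower bounds. Combined with Motohashi's work \cite{Motohashi} on $S(n)$, it also offers a second route to the first assertion of Theorem \ref{thm:porter}. We do not follow that route, which does not lead to Theorem \ref{thm:gk}.

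\medskip
In Section \ref{sec:cf} we recall how continued fractions lead to \eqref{eq:det}, and in Section \ref{sec:identity} we give an elementary proof of Theorem \ref{thm:identity}. The main work is in Section \ref{sec:main}, where we count solutions of \eqref{eq:det} with arbitrary sharp cutoffs on $y/x$ and $y'/x'$. Section \ref{sec:lower} contains the lower bounds in Theorem \ref{thm:porter} and the proof of Theorem \ref{thm:converse}.

\section{From continued fractions to the determinant equation}\label{sec:cf}

Let $H(n;I,J)$ be the number of solutions of \eqref{eq:det} in positive integers with $y/x\in I$ and $y'/x'\in J$. Let $H^*(n;I,J)$ count those with $(x,y)=(x',y')=1$. Removing the two greatest common divisors gives
\begin{equation}\label{eq:prim}
H(\,\cdot\,;I,J)=\sigma_0*H^*(\,\cdot\,;I,J),
\end{equation}
where $*$ is Dirichlet convolution. The following is essentially Heilbronn's lemma.

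\begin{lemma}\label{lem:heilbronn}
With $I'=I\setminus\{1\}$ and $J'=J\setminus\{1\}$, we have
\[
\calN(n;I,J)=2H^*(n;I',J')+H^*(n;I\cap\{1\},J').
\]
\end{lemma}

\begin{proof}
Let $p_i/q_i$ be the convergents of the reduced fraction $m/n$, with $q_{-1}=0$ and $q_0=1$. Let $r_0=n$, $r_1=m$, \dots, $r_\ell=1$, $r_{\ell+1}=0$ be the successive remainders. By induction on $i$,
\begin{equation}\label{eq:continuant}
\alpha_i=\frac{q_{i-1}}{q_i},\qquad\beta_i=\frac{r_{i+1}}{r_i},\qquad q_im-p_in=(-1)^ir_{i+1},\qquad q_ir_i+q_{i-1}r_{i+1}=n.
\end{equation}
So each $1\leq i<\ell$ gives a solution $(x,y,x',y')=(q_i,q_{i-1},r_i,r_{i+1})$ of \eqref{eq:det} with $(x,y)=(x',y')=1$, $y\leq x$, and $y'<x'$.

Conversely, given such a solution, we recover $m$ and $i$ by writing down an expansion of $y/x$ in reverse, followed by the expansion of $y'/x'$ whose last digit is at least $2$. There are two expansions of $y/x$ of the form $[0;\dots]$ if $y<x$, and one if $y=x$.
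\end{proof}

We will also use the identities
\begin{equation}\label{eq:conv}
(\sigma_0*\varphi)(n)=\sum_{d\mid n}\frac nd,\qquad (\sigma_0*(\varphi\log))(n)=\sum_{d\mid n}\frac nd\log\frac n{d^2},
\end{equation}
which follow on multiplying $\zeta(s-1)/\zeta(s)$ and its derivative by $\zeta(s)^2$.

\section{Proof of Theorem \ref{thm:identity}}\label{sec:identity}

Put $H(n)=H(n;(0,1),(0,1))$, define $H^*(n)$ in the same way, and let
\[
U(n):=S(2n)+2S(n/2)-3S(n).
\]

\begin{lemma}\label{lem:U}
We have $U(n)=2H(n)+3\sigma_1(n)-2\sigma_0(n)$.
\end{lemma}

\begin{proof}
We count in two ways the number $V(n)$ of integer solutions of \eqref{eq:det} with $|y|<x$ and $|y'|<x'$.

There are $2H(n)$ solutions with $yy'>0$. The number with $yy'=0$ is
\[
\sum_{xx'=n}(2x+2x'-3)=4\sigma_1(n)-3\sigma_0(n).
\]
If $y'<0<y$, put $v=x-y$ and $v'=x'+y'$. The equation becomes $vx'+yv'=n$ in positive integers, subject to $v'<x'$. This equation has $S(n)$ solutions in all, of which $\sigma_1(n)-\sigma_0(n)$ have $v'=x'$, and by symmetry half of the rest have $v'<x'$. The case $y<0<y'$ contributes the same amount. Hence
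\[
V(n)=2H(n)+S(n)+3\sigma_1(n)-2\sigma_0(n).
\]

Next, consider the $S(2n)$ solutions of $XX'+YY'=2n$ in positive integers. For each of the three lines $L$ through the origin of $\mathbb{F}_2^2$, count those with $(X,Y)\in L$ and $(X',Y')\in L^\perp$ modulo $2$. Every solution is counted for exactly one line, except that the $S(n/2)$ solutions with all entries even are counted for all three. Each coordinate axis contributes $S(n)$. The remaining line contributes $V(n)$, via $(X,Y,X',Y')=(x+y,x-y,x'+y',x'-y')$. Thus $V(n)+2S(n)=S(2n)+2S(n/2)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Let $L^*(n)=\sum_m^*\ell(m/n)$, so that the left side of the theorem is $(\sigma_0*L^*)(n)$. For $n\geq3$ we have $H^*(n;\{1\},(0,1))=\varphi(n)/2$. So Lemma \ref{lem:heilbronn} with $I=J=(0,1]$ gives
\[
L^*(n)=2H^*(n)+\tfrac32\varphi(n)-\tfrac32\mathbf 1_{n=1}-\tfrac12\mathbf 1_{n=2},
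\]
the cases $n=1,2$ being checked directly. Convolve with $\sigma_0$, and apply \eqref{eq:prim}, \eqref{eq:conv}, and Lemma \ref{lem:U}.
\end{proof}

\section{Main theorem and proof}\label{sec:main}

The goal of this section is the following result.

\begin{theorem}\label{thm:main}
For intervals $I,J\subseteq(0,1]$ there are uniformly bounded constants $B(I,J)$ such that
\[
H(n;I,J)=\sum_{d\mid n}\frac nd\Big(\frac{\nu(I\times J)}{\zeta(2)}\log\frac n{d^2}+B(I,J)\Big)+\Delta(n;I,J),
\]
where, uniformly in $I$ and $J$,
\[
\Delta(n;I,J)\ll\sigma_0(n)n^{\frac12+\theta}\log^3(2n)
\qquad\text{and}\qquad
\sum_{n\leq N}\Delta(n;I,J)^2\ll_\epsilon N^{2+\epsilon}.
\]
\end{theorem}

We regard a solution of \eqref{eq:det} as a matrix $\left(\begin{smallmatrix}x&y\\-y'&x'\end{smallmatrix}\right)$ of determinant $n$. With smooth weights, such matrices can be counted by applying a Hecke operator to a Poincar\'e series on $\SL_2(\RR)$. This is standard; see Clozel, Oh, and Ullmo \cite{COU}, and see Grimmelt and Merikoski \cite{GM} for a version based, like ours, on Cauchy--Schwarz. The difficulty lies in the sharp cutoffs. Smoothing at scale $\delta$ misplaces about $\delta n$ solutions, and it ordinarily costs a power of $\delta^{-1}$ in the error term.

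Here that cost can be avoided entirely. Each boundary $y/x=\alpha_0$ or $y'/x'=\beta_0$ is a coset of a Borel subgroup, so its thin neighborhoods behave like cosets of subgroups. We can therefore apply Sobolev's inequality on a box of the same shape as the support of the test function, and the volume lost there is exactly regained in the $L^2$ norm. The special role of such cutoffs is also known in the theory of Fourier multipliers on Lie groups \cite{PST}, although we use nothing from that theory.

\subsection{Properties of Hecke operators}
Let $G=\SL_2(\RR)$ and $\Gamma=\SL_2(\ZZ)$, and let $\mathcal M_n$ be the set of integer matrices of determinant $n$. For a function $\Psi$ on $\Gamma\backslash G$, put
\[
(T_n\Psi)(g)=\sum_{M\in\Gamma\backslash\mathcal M_n}\Psi(n^{-1/2}Mg).
\]
An element $X$ of the Lie algebra acts by $(X\Psi)(g)=\frac{d}{dt}\Psi(ge^{tX})|_{t=0}$, and this action commutes with $T_n$. Write $\Omega$ for the Casimir operator and $\|\cdot\|$ for the norm of $L^2(\Gamma\backslash G)$.

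\begin{lemma}\label{lem:hecke}
If $\Psi\in C_c^\infty(\Gamma\backslash G)$ has mean zero and $0<\epsilon<1$, then
\[
\|T_n\Psi\|\leq\sigma_0(n)n^{\frac12+\theta}\|\Psi\|,
\qquad
\sum_{n\leq N}\|T_n\Psi\|^2\ll_\epsilon N^{2+\epsilon}\|\Psi\|^{2-\epsilon}\big(\|\Psi\|+\|\Omega\Psi\|\big)^\epsilon.
\]
\end{lemma}

\begin{proof}
The orthogonal complement of the constants decomposes into representations generated by Hecke--Maass cusp forms, by holomorphic Hecke cusp forms and their conjugates, and by unitary Eisenstein series. On each of these, $T_n$ acts by a scalar $\sqrt n\,\lambda(n)$ and $\Omega$ acts by a scalar $\omega$. Outside the Maass case we have $|\lambda(n)|\leq\sigma_0(n)$, by \cite{Deligne} for holomorphic forms and trivially for Eisenstein series. This gives the first bound.

For Maass forms, Iwaniec \cite{Iwaniec} proved that $\sum_{n\leq N}|\lambda(n)|^2\ll_\epsilon N(1+|\omega|)^\epsilon$. So in all cases $\sum_{n\leq N}n|\lambda(n)|^2\ll_\epsilon N^{2+\epsilon}(1+|\omega|)^\epsilon$. Integrate this against the spectral measure of $\Psi$ and apply H\"older's inequality.
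\end{proof}

\subsection{Thin test functions}
On the open set of $g=\left(\begin{smallmatrix}x&y\\-y'&x'\end{smallmatrix}\right)\in G$ with $x,x'>0$ we use the coordinates
\[
\tau=\log(x/x'),\qquad\alpha=y/x,\qquad\beta=y'/x'.
\]
Here $xx'(1+\alpha\beta)=1$, and Haar measure is a constant multiple of $d\tau\,d\nu$.

Fix a smooth function $w\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$, vanishes on $[2,\infty)$, and satisfies $w(t)+w(1/t)=1$. For $k\geq0$ put $w_k(t)=w(2^kt)-w(2^{k+1}t)$. A \emph{bump} with center $c\in[-\frac14,\frac54]$ and width $\delta\in(0,1]$ is a smooth function supported in $[-\frac14,\frac54]\cap[c-\delta,c+\delta]$ whose $j$th derivative is $O_j(\delta^{-j})$ for every $j\geq0$. A \emph{test function} is a function
\[
f(g)=w_k(e^\tau)\psi_1(\alpha)\psi_2(\beta),
\]
extended by zero to $G$, where $\psi_1$ and $\psi_2$ are bumps with centers $\alpha_0,\beta_0$ and widths $\delta_1,\delta_2$. On its support $1+\alpha\beta\geq11/16$, so $f\in C_c^\infty(G)$. All implied constants below are independent of $k$, of the centers, and of the widths.

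Let $\mathrm n(t)=\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ and $\Gamma_\infty=\{\mathrm n(j):j\in\ZZ\}$. For $F\in C_c^\infty(G)$, define
\[
F^\sharp(g)=\sum_{j\in\ZZ}F(\mathrm n(j)g)-\int_\RR F(\mathrm n(t)g)\,dt,
\qquad
P_F(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}F^\sharp(\gamma g).
\]
Then $P_F\in C_c^\infty(\Gamma\backslash G)$ has mean zero, and $XP_F=P_{XF}$. Subtracting the integral is what will make our bounds uniform in $k$, that is, uniform in the cusp.

\begin{lemma}\label{lem:key}
Let $f$ be a test function, and let $\mathbf e$ be the identity of $G$. Then
\[
(T_nP_f)(\mathbf e)\ll\sigma_0(n)n^{\frac12+\theta}
\qquad\text{and}\qquad
\sum_{n\leq N}|(T_nP_f)(\mathbf e)|^2\ll_\epsilon N^{2+\epsilon}(\delta_1\delta_2)^{-2\epsilon}.
\]
\end{lemma}

\begin{proof}
We first choose vector fields adapted to $f$. The element $X=\left(\begin{smallmatrix}p&q\\r&-p\end{smallmatrix}\right)$ acts on the coordinates by
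\[
X\tau=2p+r\alpha+q\beta,\qquad X\alpha=q-2p\alpha-r\alpha^2,\qquad X\beta=q\beta^2+2p\beta-r.
\]
Take
\[
X_1=\begin{pmatrix}-\beta_0&1\\-\beta_0^2&\beta_0\end{pmatrix},\quad
X_0=\begin{pmatrix}\frac{\alpha_0\beta_0-1}2&-\alpha_0\\-\beta_0&\frac{1-\alpha_0\beta_0}2\end{pmatrix},\quad
X_2=\begin{pmatrix}\alpha_0&\alpha_0^2\\-1&-\alpha_0\end{pmatrix}.
\]
Then
\begin{align*}
X_1\alpha&=(1+\beta_0\alpha)^2,&X_0\alpha&=(\alpha-\alpha_0)(1+\beta_0\alpha),&X_2\alpha&=(\alpha-\alpha_0)^2,\\
X_1\beta&=(\beta-\beta_0)^2,&X_0\beta&=-(\beta-\beta_0)(1+\alpha_0\beta),&X_2\beta&=(1+\alpha_0\beta)^2.
\end{align*}
Put $Y_1=\delta_1X_1$, $Y_0=X_0$, and $Y_2=\delta_2X_2$, and pass to the rescaled coordinates
\[
\xi_0=\tau+k\log2,\qquad \xi_1=(\alpha-\alpha_0)/\delta_1,\qquad\xi_2=(\beta-\beta_0)/\delta_2.
\]
By the formulas above, each $Y_j$ is a vector field whose components are polynomials in $\xi_1,\xi_2$ with bounded coefficients. Hence if $\calY$ is a product of boundedly many of the $Y_j$, then $F=\calY f$ is supported in a bounded box in these coordinates, and its partial derivatives there are bounded.

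Next we claim that for any such $F$,
\begin{equation}\label{eq:L2}
\|P_F\|^2\ll\delta_1\delta_2.
\end{equation}
Unfolding shows that the $L^1$ norm of $P_F$ is $\ll\int_G|F|\ll\delta_1\delta_2$, so it suffices to prove that $P_F\ll1$. Consider the path $t\mapsto\mathrm n(t)g$. On the interval where it lies in our coordinate chart, $\xi_1$ is constant while $\xi_0$ and $\xi_2$ are monotone. So $F$ has total variation $O(1)$ along this path, which gives $F^\sharp\ll1$.

Moreover, $F^\sharp(g)=0$ unless the first row of $g$ has length at most $4$. As $\gamma$ runs over $\Gamma_\infty\backslash\Gamma$, the first row of $\gamma g$ runs once over the primitive vectors of the unimodular lattice $\ZZ^2g$. Only $O(1)$ of these have length at most $4$. Indeed, if the shortest vector has length less than $1/4$, then all lattice vectors not parallel to it are longer than $4$; otherwise the lattice points are $1/4$-separated. This proves \eqref{eq:L2}.

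We now turn to the Sobolev inequality. For smooth $\Psi$ on $\Gamma\backslash G$ and any $Y$ in the Lie algebra,
\[
|\Psi(g)|^2\ll\int_0^1\big(|\Psi(ge^{tY})|^2+|Y\Psi(ge^{tY})|^2\big)\,dt.
\]
Applying this with $Y_1$, $Y_0$, and $Y_2$ in turn, we obtain
\[
|\Psi(\mathbf e)|^2\ll\frac1{\delta_1\delta_2}\sum_{\calY}\int_0^{\delta_1}\!\int_0^1\!\int_0^{\delta_2}\big|\calY\Psi(e^{s_1X_1}e^{s_0X_0}e^{s_2X_2})\big|^2\,ds_2\,ds_0\,ds_1,
\]
where $\calY$ runs over the eight operators $Y_2^{j_2}Y_0^{j_0}Y_1^{j_1}$ with $j_0,j_1,j_2\in\{0,1\}$. Let $g_0=\left(\begin{smallmatrix}1&\alpha_0\\-\beta_0&1\end{smallmatrix}\right)$ and $\rho=\det g_0\asymp1$. Conjugation by $g_0$ takes $X_1$, $X_0$, $X_2$ to
\[
\begin{pmatrix}0&\rho\\0&0\end{pmatrix},\qquad\begin{pmatrix}-\rho/2&0\\0&\rho/2\end{pmatrix},\qquad\begin{pmatrix}0&0\\-\rho&0\end{pmatrix}.
\]
So the map $(s_1,s_0,s_2)\mapsto e^{s_1X_1}e^{s_0X_0}e^{s_2X_2}$ is injective on $[0,1]^3$, with Jacobian $\asymp1$. Its image lies in a fixed compact subset of $G$, which covers $\Gamma\backslash G$ with bounded multiplicity. Therefore $|\Psi(\mathbf e)|^2\ll(\delta_1\delta_2)^{-1}\sum_\calY\|\calY\Psi\|^2$. Taking $\Psi=T_nP_f$ gives
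\begin{equation}\label{eq:sobolev}
|(T_nP_f)(\mathbf e)|^2\ll\frac1{\delta_1\delta_2}\sum_\calY\|T_nP_{\calY f}\|^2.
\end{equation}

The first assertion follows from \eqref{eq:sobolev}, Lemma \ref{lem:hecke}, and \eqref{eq:L2}. For the second, note that $\Omega$ is a quadratic polynomial in the $X_j$ with bounded coefficients. So \eqref{eq:L2} also gives $\|\Omega P_{\calY f}\|\ll(\delta_1\delta_2)^{-3/2}$, and we may sum \eqref{eq:sobolev} over $n$ using Lemma \ref{lem:hecke}.
\end{proof}

\subsection{Decomposition of the sharp cutoffs}
Let $H_w(n;I,J)$ be defined like $H(n;I,J)$, but with each solution weighted by $w(x/x')$. Exchanging $(x,y)$ with $(x',y')$ shows that
\begin{equation}\label{eq:sym}
H(n;I,J)=H_w(n;I,J)+H_w(n;J,I).
\end{equation}

We first unfold $(T_nP_f)(\mathbf e)=\sum_{M\in\Gamma_\infty\backslash\mathcal M_n}f^\sharp(n^{-1/2}M)$. A vector $(x,y)$ with $x>0$ and $d=\gcd(x,y)$ is the first row of an element of $\mathcal M_n$ if and only if $d\mid n$, and it then belongs to exactly $d$ classes modulo $\Gamma_\infty$. Along the path $t\mapsto\mathrm n(t)M$ we have $x'=n/(x(1+\alpha\beta))$ and $d\beta/dt=-n/x'^2$. Hence
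\begin{multline}\label{eq:unfold}
(T_nP_f)(\mathbf e)=\sum_{\substack{xx'+yy'=n\\x,x'\geq1}}w_k\Big(\frac x{x'}\Big)\psi_1\Big(\frac yx\Big)\psi_2\Big(\frac{y'}{x'}\Big)\\
-\sum_{d\mid n}\sum_{\substack{x\geq1,\ y\in\ZZ\\\gcd(x,y)=d}}\frac{dn}{x^2}\,\psi_1\Big(\frac yx\Big)\int_\RR w_k\Big(\frac{x^2(1+\beta y/x)}n\Big)\frac{\psi_2(\beta)\,d\beta}{(1+\beta y/x)^2}.
\end{multline}

Now fix $N\geq1$ and let $n\leq N$. Let $\mathcal F$ be the set of rationals with denominator at most $2N$; its points are at least $1/(4N^2)$ apart. All fractions $y/x$ and $y'/x'$ that contribute to \eqref{eq:unfold} belong to $\mathcal F$, because $xx'\leq2n$ in the first sum and $x\leq2\sqrt n$ in the second. Choose an integer $K$ with $2N^2\leq2^K<4N^2$.

The indicator function of $I$ is a difference of indicator functions of two half-lines $(-\infty,c)$ or $(-\infty,c]$, with $c\in[0,1]$. We may move each endpoint $c$ by at most $1/(12N^2)$ so that it lies at distance at least $1/(12N^2)$ from $\mathcal F$, without changing which points of $\mathcal F$ the half-line contains. Call the new endpoints $c_-$ and $c_+$. Fix a smooth $\chi$ equal to $1$ on $(-\infty,-\frac1{10}]$ and to $0$ on $[\frac1{10},\infty)$, and put
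\[
\psi_I(t)=\chi(2^K(t-c_+))-\chi(2^K(t-c_-)).
\]
Then $\psi_I=\mathbf 1_I$ on $\mathcal F$, and also outside a set of measure $O(N^{-2})$. By telescoping, $\psi_I$ is the sum of the bump $\chi(t-c_+)-\chi(t-c_-)$, of width $1$, and the bumps
\[
\pm\big(\chi(2^j(t-c_\pm))-\chi(2^{j-1}(t-c_\pm))\big),\qquad1\leq j\leq K,
\]
of width $2^{-j}$. Define and decompose $\psi_J$ in the same way.

We also have $w(t)=\sum_{k=0}^Kw_k(t)$ for $t\geq1/(2N)$, and this range includes every argument of $w_k$ that occurs in \eqref{eq:unfold}. Sum \eqref{eq:unfold} over $k\leq K$ and over the bumps making up $\psi_I$ and $\psi_J$. The first sum becomes exactly $H_w(n;I,J)$. In the second, $\psi_I(y/x)=\mathbf 1_I(y/x)$, and replacing $\psi_J$ by $\mathbf 1_J$ costs $O(N^{-2}n^{3/2})=O(1)$. Writing $(x,y)=d(q,p)$, we conclude that
\begin{equation}\label{eq:decomp}
H_w(n;I,J)=\sum_{d\mid n}\frac nd\,Z\Big(\frac n{d^2}\Big)+\sum_f(T_nP_f)(\mathbf e)+O(1).
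\end{equation}
Here $f$ runs over $O(\log^3(2N))$ test functions with widths $\gg N^{-2}$, which depend on $N$, $I$, and $J$ but not on $n$, and
\[
Z(X)=\sum_{q\geq1}\frac1{q^2}\sum_{\substack{p/q\in I\\(p,q)=1}}h\Big(\frac pq,\frac{q^2}X\Big),
\qquad
h(\alpha,s)=\int_J\frac{w(s(1+\alpha\beta))}{(1+\alpha\beta)^2}\,d\beta.
\]

\subsection{Analysis of the main term}

\begin{lemma}\label{lem:Z}
There is a constant $c(I,J)\ll1$ such that, for all $X>0$,
\[
Z(X)=\frac{\nu(I\times J)}{2\zeta(2)}\log X+c(I,J)+O\big(X^{-1/2}\log(2+X)\big).
\]
\end{lemma}

\begin{proof}
For $\alpha\in[0,1]$, the function $h$ and its first derivatives are bounded. It is independent of $s$ for $s\leq1/4$, and it vanishes for $s\geq2$. Put $b(s)=\int_Ih(\alpha,s)\,d\alpha$, so that $b(0)=\nu(I\times J)$. By M\"obius inversion,
\[
\sum_{\substack{p/q\in I\\(p,q)=1}}h(p/q,s)=\varphi(q)b(s)+e_q(s),
\]
where $e_q(s)\ll\sigma_0(q)$, and $e_q(s)=e_q(0)$ for $s\leq1/4$. The terms $e_q$ therefore contribute
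\[
\sum_{q\geq1}\frac{e_q(0)}{q^2}+O\Big(\sum_{q>\sqrt X/2}\frac{\sigma_0(q)}{q^2}\Big)
\]
to $Z(X)$, which has the required form. The other terms contribute
\[
\sum_{q\geq1}\frac{\varphi(q)}{q^2}\,b\Big(\frac{q^2}X\Big)=-\int_{1/4}^2b'(s)\sum_{q\leq\sqrt{sX}}\frac{\varphi(q)}{q^2}\,ds.
\]
To finish, insert the standard estimate $\sum_{q\leq Q}\varphi(q)q^{-2}=\zeta(2)^{-1}\log Q+c+O(Q^{-1}\log(2+Q))$, which is valid for all $Q>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine \eqref{eq:sym}, \eqref{eq:decomp}, and Lemma \ref{lem:Z}, and put $B(I,J)=c(I,J)+c(J,I)$. Each divisor $d$ contributes $O(\sqrt n\log(2n))$ through the error term in Lemma \ref{lem:Z}. So for $n\leq N$,
\[
\Delta(n;I,J)=\sum_f(T_nP_f)(\mathbf e)+O\big(\sigma_0(n)\sqrt n\log(2n)\big),
\]
again with $O(\log^3(2N))$ test functions of widths $\gg N^{-2}$, independent of $n$. Taking $N=n$ and using the first part of Lemma \ref{lem:key} gives the pointwise bound. The second part of that lemma and Cauchy--Schwarz give the mean square bound.
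\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gk} and of the upper bounds in Theorem \ref{thm:porter}]
By \eqref{eq:prim} and \eqref{eq:conv},
\[
H^*(n;I,J)=\varphi(n)\Big(\frac{\nu(I\times J)}{\zeta(2)}\log n+B(I,J)\Big)+\sum_{d\mid n}(\mu*\mu)(d)\,\Delta(n/d;I,J).
\]
The last sum is $O(n^{1/2+\theta+\epsilon})$. By Cauchy--Schwarz and the divisor bound, the sum of its squares over $n\leq N$ is $\ll N^\epsilon\sum_{d\leq N}(N/d)^{2+\epsilon}\ll N^{2+2\epsilon}$. Theorem \ref{thm:gk} now follows from Lemma \ref{lem:heilbronn}.

For $I=J=(0,1]$ and $n\geq2$ we have $\calN(n;I,J)=\sum_m^*(\ell(m/n)-1)$ and $\nu(I\times J)=\log2$. Comparing with Porter's formula \eqref{eq:porter} shows that $C=C(I,J)+1$ and $R(n)=E(n;I,J)/\varphi(n)$. Since $\varphi(n)\gg n^{1-\epsilon}$, we obtain the first assertion of Theorem \ref{thm:porter}. A dyadic decomposition gives $\sum_{n\leq N}nR(n)^2\ll N^{1+\epsilon}$.
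\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{The error term in Porter's theorem}
Let $A=12\log2/\pi^2$ and $B=C+3/2$, and put
\[
M(n)=\sum_{d\mid n}\frac nd\Big(A\log\frac n{d^2}+B\Big),\qquad\calE(n)=U(n)-M(n).
\]
Set $R(1)=-C$, so that \eqref{eq:porter} holds for $n=1$ too. Theorem \ref{thm:identity} and \eqref{eq:conv} give
\begin{equation}\label{eq:ER}
\calE(n)=\sum_{d\mid n}\sigma_0(n/d)\varphi(d)R(d)+O(\sigma_0(n)).
\end{equation}
We will show that $\calE(n)$ correlates with the Ramanujan sum $c_q(n)$ when $n$ is a large multiple of $q^2$ in size.

\begin{lemma}\label{lem:corr}
There is a constant $\eta>0$ such that, for all sufficiently large primes $q$,
\[
W(q):=\sum_{n\geq1}c_q(n)\calE(n)e^{-2\pi\eta n/q^2}
\]
satisfies $|W(q)|\geq q^3/2$.
\end{lemma}

\begin{proof}
Let $0<\eta\leq1$ and $v_0=\eta/q^2$. Implied constants are independent of $\eta$ unless it appears as a subscript. Write $e(z)=e^{2\pi iz}$ and $F(z)=\sum_{n\geq1}\sigma_0(n)e(nz)$, and put
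\[
\calA_Q(v)=\sum_{n\geq1}c_Q(n)S(n)e^{-2\pi nv}=\sumstar_{h\bmod Q}F(h/Q+iv)^2.
\]
For an odd prime $q$ we have $c_q(2n)=c_q(n)$ and $c_{2q}(n)=(-1)^nc_q(n)$. Therefore
\begin{equation}\label{eq:UA}
\sum_{n\geq1}c_q(n)U(n)e^{-2\pi nv_0}=\tfrac12\calA_q(v_0/2)+\tfrac12\calA_{2q}(v_0/2)+2\calA_q(2v_0)-3\calA_q(v_0).
\end{equation}

Let $Q\in\{q,2q\}$ and $v\in[v_0/2,2v_0]$. We use the following facts about the Estermann function $D(s,h/Q)=\sum_n\sigma_0(n)e(nh/Q)n^{-s}$, for $(h,Q)=1$; see \cite{Estermann,BC}. It continues meromorphically to $\CC$, with polynomial growth in vertical strips. Its only pole is at $s=1$, with principal part
\[
\frac1Q\Big(\frac1{(s-1)^2}+\frac{2\gamma-2\log Q}{s-1}\Big).
\]
Its functional equation gives $D(-\frac12+it,h/Q)\ll Q^2(1+|t|)^2$. Finally, $D(0,h/Q)-\frac14$ is a constant multiple of the cotangent sum $\sum_{m<Q}\frac mQ\cot(\pi mh/Q)$, and the second moment of that sum \cite[Theorem 1]{Bettin} gives $\sum_h^*|D(0,h/Q)|^2\ll Q^3$.

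Write $F(h/Q+iv)$ as the inverse Mellin transform of $\Gamma(s)(2\pi v)^{-s}D(s,h/Q)$, and shift the contour to $\Re(s)=-1/2$. We obtain
\[
F(h/Q+iv)=\frac{\gamma-\log(2\pi Q^2v)}{2\pi Qv}+e_h,
\]
where $e_h=D(0,h/Q)+O(Q^2v^{1/2})$, and hence $\sum_h^*|e_h|^2\ll q^3$. On the other hand,
\[
\sumstar_hD(s,h/Q)=\zeta(s)^2\prod_{p\mid Q}(2p^{1-s}-p^{1-2s}-1).
\]
Shifting only to $\Re(s)=1/2$ therefore gives $\sum_h^*e_h\ll(q/v)^{1/2}\ll_\eta q^{3/2}$. Squaring and summing over $h$, we find that
\[
\calA_Q(v)=(q-1)\Big(\frac{\gamma-\log(2\pi Q^2v)}{2\pi Qv}\Big)^2+O(q^3)+O_\eta(q^{5/2}).
\]
So \eqref{eq:UA} equals $(q-1)q^2\eta^{-2}\Pi_1(\log\eta)+O(q^3)+O_\eta(q^{5/2})$, for a polynomial $\Pi_1$ independent of $q$ and $\eta$.

Next, $M(n)$ is obtained by applying $A\frac{\partial}{\partial z}+B$ at $z=0$ to $M_z(n)=\sum_{d\mid n}\frac nd(n/d^2)^z$. Since $c_q(n)=q\mathbf 1_{q\mid n}-1$,
\[
\sum_{n\geq1}\frac{c_q(n)M_z(n)}{n^s}=\zeta(s-1-z)\zeta(s+z)\big(q^{2+z-s}+q^{1-z-s}-q^{2-2s}-1\big).
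\]
Let $|z|\leq1/10$, and shift the Mellin integral to $\Re(s)=1/2$. We cross poles at $s=2+z$ and $s=1-z$, and obtain
\[
\sum_{n\geq1}c_q(n)M_z(n)e^{-2\pi nv_0}=(q-1)q^2\Big(\frac{\Gamma(2+z)\zeta(2+2z)}{(2\pi\eta)^{2+z}}+\frac{\Gamma(1-z)\zeta(-2z)}{(2\pi\eta)^{1-z}}\Big)+O_\eta(q^{13/5}).
\]
By Cauchy's formula we may differentiate this at $z=0$. Using $\zeta(0)=-1/2$ and subtracting from \eqref{eq:UA}, we conclude that
\[
W(q)=(q-1)q^2\Big(\frac{\Pi(\log\eta)}{\eta^2}+\frac{A\log\eta}{4\pi\eta}+O(\eta^{-1})\Big)+O_\eta(q^{13/5}),
\]
for a polynomial $\Pi$ independent of $q$ and $\eta$. Whether or not $\Pi$ vanishes, the expression in parentheses exceeds $1$ in absolute value once $\eta$ is small enough. Fix such an $\eta$ and let $q\to\infty$.
\end{proof}

In fact $\Pi=0$: a short computation shows that this is equivalent to the closed form for Porter's constant given in \cite{Knuth}.

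\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:porter}]
Suppose that $R(n)=o(n^{-1/2})$, and let $\epsilon>0$. By \eqref{eq:ER},
\[
|\calE(n)|\leq\epsilon\sqrt n\,g(n)+O_\epsilon(n^{1/4}),\qquad g(n):=\sum_{d\mid n}\frac{\sigma_0(d)}{\sqrt d}.
\]
The function $g$ has bounded mean value, and $g(qn)\leq3g(n)$ for every prime $q$. Since $|c_q(n)|\leq1+q\mathbf 1_{q\mid n}$, it follows that $W(q)\ll\epsilon q^3+O_\epsilon(q^{5/2})$. For small $\epsilon$ this contradicts Lemma \ref{lem:corr}.

For the mean square, let $0<\epsilon<1/10$ and $Q=N^{1/2-\epsilon}$, with $N$ large. Sum the inequality of Lemma \ref{lem:corr} over the primes $q\in[Q/2,Q]$. The terms with $n>N$ are negligible. Each $n\leq N$ is divisible by at most two of these primes, so that $\sum_q|c_q(n)|\ll Q$. Hence $\sum_{n\leq N}|\calE(n)|\gg Q^3/\log Q$, and so $\sum_{n\leq N}\calE(n)^2\gg N^{2-7\epsilon}$. On the other hand, \eqref{eq:ER} and Cauchy--Schwarz give
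\[
\sum_{n\leq N}\calE(n)^2\ll N^{1+\epsilon}\Big(1+\sum_{d\leq N}dR(d)^2\Big).
\]
Thus $\sum_{d\leq N}dR(d)^2\gg N^{1-8\epsilon}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}
The idea of expressing Hecke eigenvalues as sums over Heilbronn's solutions goes back to Manin \cite{Manin}, for holomorphic forms. We need a version for Maass forms in which the summand depends only on $\alpha_i$ and $\beta_i$.

Since $L(1/2,u)\neq0$, the form $u$ is even. For rational $r$, put $\langle r\rangle=\int_0^\infty u(r+it)\,dt/t$. Then $\langle0\rangle$ is a nonzero multiple of $L(1/2,u)$. Let $\mathcal S(n)=\sum^*_{m\bmod n}\langle m/n\rangle$. Integrating the Hecke relation along the imaginary axis gives
\begin{equation}\label{eq:manin}
\sqrt n\,\lambda_u(n)\langle0\rangle=\sum_{d\mid n}\sum_{m\bmod d}\langle m/d\rangle=(\sigma_0*\mathcal S)(n).
\end{equation}

\begin{lemma}\label{lem:Phi}
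There is a smooth function $\Phi$ on $[0,1]^2$ such that $\langle m/n\rangle=\sum_{j=0}^\ell\Phi(\alpha_j,\beta_j)$ for every rational $m/n\in(0,1)$.
\end{lemma}

\begin{proof}
Define
\[
\Phi(\alpha,\beta)=2\int_{\frac12\log\beta}^{-\frac12\log\alpha}u(z)\,dt,\qquad z=\frac{\alpha e^t+ie^{-t}}{e^t-i\beta e^{-t}},
\]
the limits being infinite when $\alpha$ or $\beta$ is $0$. In the range of integration we have $\Im(z)\geq e^{2|t|}/2$ if $t\leq0$, and $\Im(-1/z)\geq e^{2|t|}/2$ if $t\geq0$. Since $u$ is a cusp form, the integrand and each of its derivatives in $t$, $\alpha$, and $\beta$ is $O(\exp(-e^{2|t|}))$. Differentiating the limits of integration introduces only powers of $e^{2|t|}$. So $\Phi$ is continuous on $[0,1]^2$ and has bounded derivatives of all orders.

As usual, regard $u$ as a function of lattices in $\RR^2=\CC$ up to similarity. Being even, it is also invariant under reflections. For a lattice $\Lambda$, let $\Lambda^t$ be its image under $\mathrm{diag}(e^t,e^{-t})$. The integrand above is $u(\Lambda_{\alpha,\beta}^t)$, where $\Lambda_{\alpha,\beta}$ has basis $(1,-\beta)$, $(\alpha,1)$.

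Take $m/n$ in lowest terms, and let $\Lambda$ have basis $(1,m)$, $(0,n)$. Then $u(\Lambda^t)=u((m+ie^{2t})/n)$, so $\langle m/n\rangle=2\int_\RR u(\Lambda^t)\,dt$. Cut this integral at the points $t_j=\frac12\log(r_{j+1}/q_j)$, which decrease from $t_{-1}=+\infty$ to $t_\ell=-\infty$. By \eqref{eq:continuant}, the vectors $(q_j,(-1)^jr_{j+1})$ and $(q_{j-1},(-1)^{j-1}r_j)$ form a basis of $\Lambda$. Thus $\Lambda$ is the image of $\Lambda_{\alpha_j,\beta_j}$ under $\mathrm{diag}(q_j,\pm r_j)$. Shifting $t$ by $\frac12\log(q_j/r_j)$ now shows that $2\int_{t_j}^{t_{j-1}}u(\Lambda^t)\,dt=\Phi(\alpha_j,\beta_j)$.
\end{proof}

We sum Lemma \ref{lem:Phi} over the $m$ coprime to $n\geq2$. We have $\beta_0=m/n$. By \eqref{eq:continuant} and $a_\ell\geq2$, the number $\alpha_\ell$ is the distance from $\overline m/n$ to the nearest integer, where $m\overline m\equiv1\pmod n$. So by M\"obius inversion, the terms $j=0$ and $j=\ell$ contribute a constant multiple of $\varphi(n)$, plus $O(\sigma_0(n))$.

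For the remaining terms, write
\[
\Phi(\alpha,\beta)=\Phi(1,1)-\int_\alpha^1\partial_1\Phi(s,1)\,ds-\int_\beta^1\partial_2\Phi(1,t)\,dt+\int_\alpha^1\!\!\int_\beta^1\partial_1\partial_2\Phi(s,t)\,dt\,ds.
\]
This expresses their contribution as the integral of $\calN(n;(0,s],(0,t])$ against a fixed finite measure. The bounded function $C((0,s],(0,t])$ is measurable, being a pointwise limit of measurable functions. So Theorem \ref{thm:gk} yields
\[
\mathcal S(n)=\varphi(n)(c_1\log n+c_2)+O\Big(\sigma_0(n)+\sup_{I,J}|E(n;I,J)|\Big),
\]
where $c_1$, $c_2$, and the implied constant depend only on $u$.

The error term here is $O(n^{3/4})$ by Theorem \ref{thm:gk}. So is $\mathcal S(n)$, by \eqref{eq:manin}, M\"obius inversion, and \cite{KS}. This forces $c_1=c_2=0$. The hypothesis of Theorem \ref{thm:converse} now gives $\mathcal S(n)\ll n^{1/2+\vartheta+\epsilon}$, and then \eqref{eq:manin} gives $\lambda_u(n)\ll n^{\vartheta+\epsilon}$ for every $\epsilon>0$. Letting $n$ run over the powers of a prime $p$ shows that the Satake parameters of $u$ at $p$ have absolute value at most $p^\vartheta$. Hence $|\lambda_u(n)|\leq\sigma_0(n)n^\vartheta$ for all $n$. \qed

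\section{Possible improvements}

We have not proved that $R(n)\ll n^{-1/2+\epsilon}$ for every $n$ without assuming the Ramanujan--Petersson conjecture. By Theorem \ref{thm:converse}, any improvement of the exponent $39/64$ that Theorem \ref{thm:gk} gives, uniformly in $I$ and $J$, would improve the Kim--Sarnak bound for all level one forms with nonzero central value. We expect the same to be true of an improvement for $R(n)$ alone. A natural approach would be to combine Theorem \ref{thm:identity} with the spectral expansion of $S(n)$ in \cite{Motohashi}, but we have not carried this out.

It would also be interesting to replace $N^{1+o(1)}$ in Theorem \ref{thm:porter} by an asymptotic formula. Finally, Lemma \ref{lem:key} depends on the boundaries being cosets of subgroups. It says nothing about cutoffs such as $x\leq X$, which arise when one records only an initial segment of the continued fraction, and the true size of the error term in that problem is not determined here.

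\begin{thebibliography}{99}

\bibitem{ABH} C.~Aistleitner, B.~Borda, and M.~Hauke. On the distribution of partial quotients of reduced fractions with fixed denominator. arXiv:2210.14095.

\bibitem{Bettin} S.~Bettin. On the distribution of a cotangent sum. \emph{Int. Math. Res. Not.}, 2015. arXiv:1411.2293.

\bibitem{BC} S.~Bettin and J.~B. Conrey. Period functions and cotangent sums. \emph{Algebra Number Theory}, 7:215--242, 2013.

\bibitem{BF} V.~A. Bykovskii and D.~A. Frolenkov. The average length of finite continued fractions with fixed denominator. \emph{Sb. Math.}, 208:644--683, 2017.

\bibitem{COU} L.~Clozel, H.~Oh, and E.~Ullmo. Hecke operators and equidistribution of Hecke points. \emph{Invent. Math.}, 144:327--351, 2001.

\bibitem{DS} O.~David and U.~Shapira. Equidistribution of divergent orbits and continued fraction expansion of rationals. \emph{J. Lond. Math. Soc.}, 98:149--176, 2018.

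\bibitem{Deligne} P.~Deligne. La conjecture de Weil. I. \emph{Publ. Math. IH\'ES}, 43:273--307, 1974.

\bibitem{Estermann} T.~Estermann. On the representations of a number as the sum of two products. \emph{Proc. London Math. Soc.}, 31:123--133, 1930.

\bibitem{GM} L.~Grimmelt and J.~Merikoski. Twisted correlations of the divisor function via discrete averages of $\SL_2(\RR)$ Poincar\'e series. arXiv:2404.08502.

\bibitem{Heilbronn} H.~Heilbronn. On the average length of a class of finite continued fractions. In \emph{Number Theory and Analysis (Papers in Honor of Edmund Landau)}, pages 87--96. Plenum, 1969.

\bibitem{Iwaniec} H.~Iwaniec. The spectral growth of automorphic $L$-functions. \emph{J. Reine Angew. Math.}, 428:139--159, 1992.

\bibitem{KS} H.~Kim and P.~Sarnak. Refined estimates towards the Ramanujan and Selberg conjectures. Appendix 2 to H.~Kim, \emph{J. Amer. Math. Soc.}, 16:139--183, 2003.

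\bibitem{Knuth} D.~E. Knuth. Evaluation of Porter's constant. \emph{Comput. Math. Appl.}, 2:137--139, 1976.

\bibitem{LST} R.~J. Lemke Oliver, S.~T. Shrestha, and F.~Thorne. Asymptotic identities for additive convolutions of sums of divisors. arXiv:2007.09275.

\bibitem{Manin} Yu.~I. Manin. Parabolic points and zeta functions of modular curves. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 36:19--66, 1972.

\bibitem{Motohashi} Y.~Motohashi. The binary additive divisor problem. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 27:529--572, 1994.

\bibitem{PST} J.~Parcet, M.~de la Salle, and E.~Tablate. The local geometry of idempotent Schur multipliers. \emph{Forum Math. Pi}, 13, 2025.

\bibitem{Porter} J.~W. Porter. On a theorem of Heilbronn. \emph{Mathematika}, 22:20--28, 1975.

\bibitem{Ramanujan} S.~Ramanujan. On certain arithmetical functions. \emph{Trans. Cambridge Philos. Soc.}, 22:159--184, 1916.

\bibitem{Ustinov} A.~V. Ustinov. On the number of solutions of the congruence $xy\equiv l\pmod q$ under the graph of a twice continuously differentiable function. \emph{St. Petersburg Math. J.}, 20:813--836, 2009.

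\end{thebibliography}

\end{document}
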